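# The noetherian problem for twisted generalized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis and Rosso asked whether a twisted generalized Weyl algebra over a noetherian ring is noetherian. The answer is no, even in rank two over $k[h]$. For a finitely generated commutative base domain we give an explicit condition, consisting of finitely many integral dependences of ideals, which implies that the algebra is strongly noetherian. Away from roots of unity the condition is also necessary. We deduce that every simple twisted generalized Weyl algebra over such a domain is noetherian, and we determine which Cartan matrices force the noetherian property away from roots of unity.

## 1. Introduction

Let $k$ be a field and $R$ a commutative $k$-algebra that is a domain. Fix commuting $k$-automorphisms $\sigma_1,\dots,\sigma_n$ of $R$, nonzero elements $t_1,\dots,t_n\in R$, and scalars $\mu_{ij}\in k^\times$. Put $G=\mathbb Z^n$ and $\sigma_g=\prod\sigma_i^{g_i}$. Adjoin to $R$ generators $X_i,Y_i$ of degrees $e_i,-e_i$, subject to
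$$X_ir=\sigma_i(r)X_i,\quad Y_ir=\sigma_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\sigma_i(t_i),\quad X_iY_j=\mu_{ij}Y_jX_i\ \ (i\ne j).$$
The *twisted generalized Weyl algebra* (TGWA) $A$ of Mazorchuk and Turowska [MT] is the quotient of this ring by the largest graded ideal meeting degree zero trivially. We always assume that $R\to A$ is injective. By [FH1], this means that for distinct $i,j,l$,
$$\sigma_i\sigma_j(t_it_j)=\mu_{ij}\mu_{ji}\,\sigma_i(t_i)\sigma_j(t_j),\qquad t_j\,\sigma_i\sigma_l(t_j)=\sigma_i(t_j)\sigma_l(t_j).$$

The algebra is *finitistic* if each space $V_{ij}=\operatorname{span}_k\{\sigma_i^m(t_j):m\in\mathbb Z\}$ is finite-dimensional. It then has a generalized Cartan matrix, with entries $c_{ij}=1-\dim V_{ij}$ for $i\neq j$ [H2, FH2]. We write $p_{ij}$ for the minimal polynomial of $\sigma_i$ on $V_{ij}$.

### Previous results

Ordinary generalized Weyl algebras over noetherian rings are noetherian [B]. Futorny and Hartwig [FH2] found a presentation for TGWAs of Cartan type $(A_1)^n$ and constructed families of simple ones. Gaddis and Rosso proved the noetherian property in type $(A_1)^n$ and for certain algebras of type $A_2$ [GR1, GR2]. They record the general question as open in [GR2], and note in [GR1] that it is open even in rank two and in type $A_2$; see also the survey [G].

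### New results

For $i\ne j$ let
$$J_{ij}=\sum_{m\in\mathbb Z}R\,\sigma_j^m(t_i).$$
A *cycle* is a sequence $\kappa=(i_1,\dots,i_r)$ of $r\ge2$ distinct indices, with the convention $i_{r+1}=i_1$. Put
$$\mathfrak a_\kappa=\sum_{s=1}^r t_{i_s}\prod_{p\ne s}J_{i_pi_{p+1}}\ \subseteq\ \mathfrak b_\kappa=\prod_{s=1}^rJ_{i_si_{s+1}}.$$
Call $A$ **acyclic** if $\mathfrak b_\kappa$ is integral over $\mathfrak a_\kappa$ for every cycle $\kappa$.

Call $A$ **aperiodic** if, for all $i\neq j$ and $N\ge1$, the elements $\sigma_j^{Nm}(t_i)$, $m\in\mathbb Z$, already generate $J_{ij}$. This is our version of "$q$ is not a root of unity". For example, a finitistic algebra in characteristic zero is aperiodic if no ratio of distinct roots of any $p_{ij}$, $i\ne j$, is a root of unity. Indeed, $\sigma_i$ is then a polynomial in $\sigma_i^N$ on $V_{ij}$.

An algebra $A$ is *strongly noetherian* if $A\otimes_kT$ is noetherian for every commutative noetherian $k$-algebra $T$.

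**Theorem A.** *Let $R$ be a finitely generated domain over any field.*

1. *If $A$ is acyclic, then $A$ is strongly noetherian.*
2. *Suppose that $A$ is aperiodic, or that $R$ has no proper nonzero $G$-stable ideal. If $A$ is left or right noetherian, then $A$ is acyclic.*

The rank is arbitrary, and $A$ need not be finitistic.

**Theorem B.** *Every simple TGWA over a finitely generated domain is strongly noetherian.*

**Corollary C.** *Let $\operatorname{char}k=0$, let the $\sigma_i$ be translations of a polynomial ring $R=k[h_1,\dots,h_d]$, and let each $t_i$ be a product of factors of degree one. Let $q_{ij}$ be the product of the factors of $t_i$ moved by $\sigma_j$. Then $A$ is noetherian if and only if $(q_{i_1i_2},q_{i_2i_3},\dots,q_{i_ri_1})=R$ for every cycle.*

For instance, in characteristic zero the data
$$R=k[h],\quad\sigma_1(h)=h+1,\quad \sigma_2(h)=h-1,\quad t_1=h(h+1),\quad t_2=(h+1)(h+2),\quad\mu_{ij}=1$$
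give a TGWA that is neither left nor right noetherian.

The *Dynkin graph* of a Cartan matrix joins $i\neq j$ when $c_{ij}\ne0$.

**Theorem D.** *Consider finitistic TGWAs over commutative noetherian domains, with a given Cartan matrix $C$.*

1. *If $C$ is simply laced and its Dynkin graph is a forest, then all these algebras are noetherian.*
2. *Let $k$ be algebraically closed of characteristic zero, and restrict to algebras for which the roots of all the $p_{ij}$ generate a torsion-free group. All such algebras are noetherian if and only if the Dynkin graph is a forest and no pair $i,j$ has $c_{ij},c_{ji}\le-2$.*

Part 1 settles type $A_2$, and all types $ADE$, over these base rings. The condition in part 2 holds for every finite type, and for every affine type except $A_\ell^{(1)}$.

At roots of unity, acyclicity is sufficient but not necessary (Example 7.1). We do not give a full criterion there.

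### Method

Each valuation turns $A$ into a metric on the lattice $G$, and we compare the geodesics of these metrics. Lattice paths were used for polynomial base rings by Hartwig and Rosso [HR, H3], and Lemma 3.1 is a version of their classification. Lemma 3.3 adapts a class group argument of Bell, Rogalski and Sierra [BRS]. The argument in Section 4 is modelled on the theory of idealizer rings [S]. Lemma 6.1 adapts Formanek's proof [F] of the Eakin–Nagata theorem.

## 2. Paths and height functions

In Sections 2–6, $R$ is finitely generated, $K$ is its fraction field, and $\mathcal X=\operatorname{Spec}R$. We use the following standard facts.

- $A$ is a domain with $A_0=R$ [FH2, Proposition 2.9]. Inverting $R\setminus\{0\}$ embeds it in a crossed product $K*G$.
- For $g\in\mathbb N^n$, the module $A_g$ is spanned by words in the $X_i$ [H1, Lemma 3.2].
- A $G$-graded ring is left noetherian if its graded left ideals satisfy the ascending chain condition (ACC) [CQ].

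Exchanging $X_i$ and $Y_i$ identifies $A^{\mathrm{op}}$ with the TGWA having the same $(R,\sigma,t)$ and the transposed matrix $\mu$. So we need only consider left ideals.

### Paths

Choose a nonzero $z_v\in K*G$ of each degree $v$, with $z_0=1$, and put
$$I(u,v)=z_v^{-1}A_{v-u}z_u\subseteq K.$$
These $R$-modules satisfy $I(v,v')I(u,v)\subseteq I(u,v')$.

A lattice path $\gamma$ from $u$ to $v$ determines a word in the $X_i,Y_i$, and hence an element $[\gamma]\in I(u,v)$. These elements span $I(u,v)$. If $u\le v$ coordinatewise, increasing paths suffice. Write $\bar\gamma$ for the reverse of $\gamma$. For the edge $e$ from $x$ to $x+e_i$ we have $[e][\bar e]=\sigma_{-x}(t_i)$.

A *valuation* will mean a valuation $\nu:K^\times\to\mathbb Z$ that is nonnegative on $R$. Give the edge $\{x,x+e_i\}$ the weight
$$w_i(x)=\nu(\sigma_{-x}t_i).$$
Let $w(\gamma)$ be the total weight of a path, and $d(u,v)$ the least weight of a path from $u$ to $v$. We add a superscript $\nu$ when needed. Translation by $x$ carries all these data for $\nu$ to the corresponding data for $\nu\sigma_x$.

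Write $\Delta_jf(x)=f(x+e_j)-f(x)$. By the last defining relation, the two paths of length two from $x+e_j$ to $x+e_i$ give the same element up to a scalar, and so do their reverses. It follows that
$$\Delta_jw_i+\Delta_iw_j=0\qquad(i\ne j).\tag{1}$$
It also follows that $\nu[\gamma]-\nu[\bar\gamma]$ vanishes around every unit square. Hence it equals $\psi(v)-\psi(u)$ for some function $\psi$ on $G$. Relative to the endpoints $u,v$, define the *length* of $a\in K$ by
$$|a|_\nu=2\nu(a)-\psi(v)+\psi(u).$$
Lengths add under composition, $[\gamma]$ has length $w(\gamma)$, and $d(u,v)$ is the least length of an element of $I(u,v)$.

**Lemma 2.1.** *If $A$ is left noetherian, then for any valuation and any sequence $v_1,v_2,\dots$ in $G$ there are $l<m$ with $d(0,v_m)=d(0,v_l)+d(v_l,v_m)$.*

*Proof.* The left ideal $\sum_m AA_{v_m}$ is finitely generated. So $I(0,v_m)=\sum_{l<m}I(v_l,v_m)I(0,v_l)$ for some $m$. Take least lengths. ∎

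### Height functions

For distinct $i,j,l$, three applications of (1) give $\Delta_l\Delta_jw_i=-\Delta_l\Delta_jw_i$. Thus
$$\Delta_l\Delta_jw_i=0.\tag{2}$$
For $i\ne j$ define
$$w_{ij}(x)=w_i(x)-\min_mw_i(x+me_j)=\nu(\sigma_{-x}t_i)-\nu(\sigma_{-x}J_{ij})\ \ge0.$$
By (2), this depends only on $x_i,x_j$. The remainder $w_i^0=w_i-\sum_{j\ne i}w_{ij}$ depends only on $x_i$. It is nonnegative, because for fixed $x_i$ we can choose the other coordinates so that every $w_{ij}$ vanishes.

We have $\nu(\mathfrak a_\kappa)-\nu(\mathfrak b_\kappa)=\min_sw_{i_si_{s+1}}(0)$. Integral dependence of ideals is detected by discrete valuations [HuS, §6.8]. After translation, we obtain:

> **(∗)** $A$ is acyclic if and only if there are no valuation, vertex $u$ and cycle with $w_{i_si_{s+1}}(u)>0$ for all $s$.

By (1) there are integer-valued *height functions* $\phi_i(x_i)$ and $\phi_{ij}(x_i,x_j)=-\phi_{ji}$ with
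$$\Delta_i\phi_i=w_i^0,\qquad \Delta_i\phi_{ij}=w_{ij},\qquad\Delta_j\phi_{ij}=-w_{ji}.$$
In particular, $\phi_{ij}$ is nondecreasing in $x_i$ and nonincreasing in $x_j$. The weight of a path is the sum of the total variations of the $\phi_i$ and the $\phi_{ij}$, $i<j$, along it. Therefore
$$w(\gamma)\ \ge\ \delta(u,v):=\sum_i|\phi_i(u)-\phi_i(v)|+\sum_{i<j}|\phi_{ij}(u)-\phi_{ij}(v)|,$$
and the difference is even. Call $\gamma$ *taut* if equality holds, that is, if every height function is monotone along $\gamma$.

Let $\mathcal V$ be a set of valuations. A *trap* for $\mathcal V$ consists of a cycle $(i_1,\dots,i_r)$, valuations $\nu_s\in\mathcal V$, and vertices $u,v$ such that, with $\varphi_s=\phi^{\nu_s}_{i_si_{s+1}}$,
$$u_{i_s}<v_{i_s}\quad\text{and}\quad\varphi_s(u+e_{i_s})>\max\{\varphi_s(u),\varphi_s(v)\}\qquad\text{for all }s.\tag{3}$$
The $\nu_s$ need not be distinct. Note that (3) implies $w^{\nu_s}_{i_si_{s+1}}(u)>0$.

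**Lemma 2.2.** *If $\mathcal V$ has no trap, then any two vertices are joined by a path that is taut for every $\nu\in\mathcal V$.*

*Proof.* First let $u\le v$ and $u\ne v$. By induction it suffices to find $i$ with $u_i<v_i$ such that every height function takes at $u+e_i$ a value between its values at $u$ and $v$.

If $i$ fails, the offending function is some $\phi_{ij}^\nu$. Monotonicity forces $\phi^\nu_{ij}(u+e_i)>\max\{\phi^\nu_{ij}(u),\phi^\nu_{ij}(v)\}$ and $u_j<v_j$. If every $i$ fails, iterating $i\mapsto j$ produces a trap.

For general $u,v$, pass through their coordinatewise maximum. Each height function takes there a value between its values at $u$ and $v$, so the two taut paths concatenate to a taut path. ∎

## 3. Prime divisors with infinite orbit

A *model* is a normal variety with a $G$-action and an equivariant birational morphism to $\mathcal X$. The regular locus and the normalization of $\mathcal X$ are models. We identify prime divisors with their valuations. "Taut at $y$" and "trap at $y$" refer to the set of prime divisors through the scheme point $y$.

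**Lemma 3.1.** *Let $P$ be a prime divisor of a model, with infinite orbit and stabilizer $H$. Suppose $w^P_{ij}\neq0$. Then, up to sign, $\phi_{ij}$ is its only nonconstant height function. There are integers $a,b>0$ such that $H$ has finite index in the kernel of $\ell_P(x)=bx_i-ax_j$. The function $\phi_{ij}$ is bounded and $H$-invariant. It equals its maximum when $\ell_P\gg0$ and its minimum when $\ell_P\ll0$.*

We call such a divisor a *staircase of type $\{i,j\}$*.

*Proof.* Each $w_l$ is a finitely supported function on $G/H$. Let $S\neq\emptyset$ be the set of $p$ such that $e_p$ has infinite order in $G/H$. For $p\in S$, the operator $\Delta_p$ is injective on finitely supported functions.

Suppose $S=\{p\}$. For $l\ne p$, summing (1) over a period in direction $e_l$ gives $\Delta_p\sum_mw_l(x+me_l)=0$. Hence $w_l=0$ and $\Delta_lw_p=0$, which contradicts $w_{ij}\ne0$.

By (2), $w_l=0$ whenever $S\setminus\{l\}$ has at least two elements. It follows that $S=\{i,j\}$ and that $w_l=0$ for all other $l$. Then $w_i=w_{ij}$ and $w_j=w_{ji}$, which proves the first assertion.

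Work now in the $(i,j)$-plane. The intersection $H'$ of $H$ with this plane has rank at most one. If $H'=0$, then $\phi_{ij}$ is constant outside a bounded set, and so is constant by monotonicity. Thus $H'=\mathbb Z(a,b)$ with $a>0$ and $b\ne0$, and $\phi_{ij}$ is constant on each side of a strip parallel to $(a,b)$.

If $b<0$, the directions $e_i$ and $e_j$ cross the strip in the same sense, and monotonicity again makes $\phi_{ij}$ constant. Hence $b>0$. Finally, for $h\in H$ the difference $\phi_{ij}(x+h)-\phi_{ij}(x)$ is independent of $x$. It is zero because $\phi_{ij}$ is bounded. ∎

We will repeatedly use an elementary fact about a subgroup $H\le G$ acting on a variety.

> **(†)** Every point $y$ is a specialization of a point $\eta\in\overline{Hy}$ with finite $H$-orbit. If $H$ is cyclic, every forward or backward tail of the orbit is dense in $\overline{Hy}$.

For the first claim, take the generic point of a component of $\overline{Hy}$ containing $y$. For the second, the closures of the tails form a descending chain and are translates of one another, so they are all equal.

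Let $\mathcal X^\circ$ be the set of points of $\mathcal X$ with dense $G$-orbit. Their orbits under finite-index subgroups are also dense. The set $\mathcal X^\circ$ is stable under generization and lies in the regular locus. For $y\in\mathcal X^\circ$, each prime divisor $P$ through $y$ has infinite orbit and a local equation $f_P$ in the factorial ring $R_y$. Write $\nu_y$ for the order valuation of $R_y$.

**Lemma 3.2.** *If $\nu$ is centred at $y\in\mathcal X^\circ$, then $w^\nu_{ij}=\sum_{P\ni y}\nu(f_P)\,w^P_{ij}$. Consequently, if $A$ is acyclic, there is no trap at any point of $\mathcal X^\circ$.*

*Proof.* The analogous formula holds for $w_i$. So it suffices to show that the right side vanishes somewhere on each line $x+\mathbb Ze_j$.

If it does not, the $\sigma_j$-orbit of $y$ lies in the union of the finitely many staircases of type $\{i,j\}$ on which $\sigma_{-x}t_i$ vanishes. By (†), some generization $\eta$ of $y$ lies on such a staircase $P$ and is fixed by some $Ne_j$, $N>0$. The group generated by $Ne_j$ and the stabilizer of $P$ has finite index and keeps $\eta$ inside $P$. This contradicts $\eta\in\mathcal X^\circ$.

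The last assertion follows from (∗) applied to $\nu_y$. ∎

The next lemma uses Roquette's finiteness theorems: an integral scheme of finite type over $\mathbb Z$ has finitely generated unit group and, if it is normal, finitely generated divisor class group [L, Chapter 2, §7], [K].

**Lemma 3.3.** *Let $P_1,\dots,P_r$ be staircases on $\mathcal X$ whose forms $\ell_{P_s}$ are linearly independent. Then they have a common point in $\mathcal X^\circ$.*

*Proof.* We find by induction such a point that is fixed by a finite-index subgroup of $\bigcap_s\ker\ell_{P_s}$. For $r=0$ take the generic point.

Let $y$ be the point found for $P_1,\dots,P_{r-1}$, and let $Z$ be its closure. Put $P=P_r$ and let $H$ be its stabilizer. Choose $g$ fixing $y$ with $\ell_P(g)\neq0$. Since $H+\mathbb Zg$ has finite index, $HZ$ is dense. It suffices to show that the generic point of some component of $Z\cap P$ lies in $\mathcal X^\circ$, since the common stabilizer of $Z$ and $P$ permutes these components.

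Suppose not. Then $Z$ and $P$ are disjoint on some nonempty regular $G$-stable open set $U$, which meets both of them. All these data are defined over a finitely generated subring of $k$. Spreading out, we may assume the following: $U$ is a normal integral scheme of finite type over $\mathbb Z$ with a $G$-action; $P$ is a prime divisor with stabilizer $H$; and $Z$ is a $g$-stable integral closed subscheme, disjoint from $P$, with $HZ$ dense.

The infinitely many translates of $P$ under $\mathbb Zg$ are all $H$-stable and disjoint from $Z$. Let $\Lambda$ be the group of rational functions whose divisors are supported on these translates. It has infinite rank, because $\operatorname{Cl}(U)$ is finitely generated. For generators $h_1,\dots,h_p$ of $H$, consider the homomorphism
$$\Lambda\to(\mathcal O(U)^\times)^p\times\mathcal O(Z)^\times,\qquad F\mapsto\big(\sigma_{h_1}(F)/F,\dots,\sigma_{h_p}(F)/F,\ F|_Z\big).$$
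The target is finitely generated, so the kernel contains some $F\ne1$. But this $F$ equals $1$ on the dense set $HZ$, a contradiction. ∎

Call $A$ *balanced* if there are positive integers $a_1,\dots,a_n$ such that every staircase of type $\{i,j\}$ on $\mathcal X$ is fixed by
$$h_{ij}=a_ie_i+a_je_j.$$

**Proposition 3.4.** *If there is no trap at any point of $\mathcal X^\circ$, then $A$ is balanced. If moreover $\mathcal X^\circ=\mathcal X$, then $A$ is acyclic.*

*Proof.* There are finitely many orbits of staircases, since each contains a component of the divisor of some $t_i$. Each orbit prescribes a positive rational ratio $a_i/a_j$. If these ratios are compatible, a sufficiently divisible solution shows that $A$ is balanced.

Otherwise there are a cycle and staircases $P_s$ of type $\{i_s,i_{s+1}\}$ whose ratios have product different from $1$. The forms $\ell_{P_s}$ are then linearly independent. Put $\varphi_s=\phi^{P_s}_{i_si_{s+1}}$. Among the vertices where $\varphi_s$ is maximal, choose $x$ minimizing $\ell_{P_s}$. Then $\varphi_s$ is strictly smaller at both $x-e_{i_s}$ and $x+e_{i_{s+1}}$.

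Replace each $P_s$, independently, by a translate for which $x=e_{i_s}$. Now (3) holds with $u=0$ and $v=\sum_se_{i_s}$. Lemma 3.3 gives a trap at a point of $\mathcal X^\circ$, a contradiction.

Finally, suppose that $\mathcal X^\circ=\mathcal X$ and that $A$ is not acyclic. By (∗) and Lemma 3.2, there are staircases $P_s$ through one point with $w^{P_s}_{i_si_{s+1}}(u)>0$ around a cycle. Their height functions take equal values at $u$ and at $v=u+(a_1,\dots,a_n)$. This is a trap. ∎

## 4. Traps obstruct the noetherian property

Given a trap (3) at $y\in\mathcal X^\circ$, put
$$\Omega=\{x:\varphi_s(x)<\varphi_s(u+e_{i_s})\text{ for all }s\},\qquad Q=\{x:x_{i_s}\le u_{i_s}\text{ for all }s\}.$$
Then $u\in\Omega\cap Q$ and $v\in\Omega\setminus Q$. We claim that
$$\text{no path taut at $y$ joins $\Omega\cap Q$ to $\Omega\setminus Q$.}\tag{4}$$
Indeed, such a path stays in $\Omega$. An edge leaving $Q$ goes from some $x$ to $x+e_{i_s}$, where $x_{i_s}=u_{i_s}$ and $x_{i_{s+1}}\le u_{i_{s+1}}$. Then $\varphi_s(x+e_{i_s})\ge\varphi_s(u+e_{i_s})$, so the edge ends outside $\Omega$.

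**Proposition 4.1.** *If $A$ is left noetherian, there is no trap at any point of $\mathcal X^\circ$.*

*Proof.* Suppose otherwise. Choose a trap at a point $y\in\mathcal X^\circ$ of least possible height, and let $P_1,\dots,P_r$ be its divisors.

Choose $g\in G$ with positive coordinates on the cycle and zero coordinates elsewhere, such that $\ell_{P_s}(g)=0$ for $s<r$. After passing to a multiple, $g$ fixes $P_1,\dots,P_{r-1}$, and is congruent to some $ce_{i_r}$ modulo the stabilizer of $P_r$. If $c\le0$, then $u+mg\in\Omega\setminus Q$ for $m>0$. If $c>0$, then $v-mg\in\Omega\cap Q$ for $m\gg0$.

Apply (4), translate, and change the sign of $g$ if necessary. We may then assume that $g$ fixes a staircase $P$ through $y$, and that
$$\text{for $m\gg0$, no path from $-mg$ to $0$ is taut at $y$.}\tag{5}$$

*Case 1: $y$ has finite orbit under $\mathbb Zg$.* We may assume that $g$ fixes $y$, so the weights of $\nu_y$ are $g$-periodic. Since $Gy$ is dense, any given path has a translate of weight zero. Thus $d(x,x+g)=0$ for some $x$, and $d(0,mg)\le2d(0,x)$ for all $m$.

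Apply Lemma 2.1 to a subsequence on which $d(0,mg)$ is constant. Using periodicity, we get $d(0,mg)=0$ for some $m>0$, and hence for all multiples of $m$. Paths of weight zero are taut at $y$. This contradicts (5).

*Case 2: $y$ has infinite orbit under $\mathbb Zg$.* For vertices $x,x'$ define
$$\tilde I(x,x')=\{a\in K:\ |a|_{P'}\ge\delta^{P'}(x,x')\text{ for all prime divisors }P'\ni y\}.$$
Since $R_y$ is factorial, this is a free $R_y$-module of rank one containing $I(x,x')_y$. The element $[\gamma]$ generates it exactly when $\gamma$ is taut at $y$. By Nakayama's lemma, $I(x,x')_y=\tilde I(x,x')$ if and only if such a path exists. By the minimality of $y$ and Lemma 2.2, the quotient $\tilde I(x,x')/I(x,x')_y$ has finite length.

Put $f=f_P$ and
$$M(l,m)=\{a\in I(lg,mg):|a|_P>0\}.$$
Since $\delta^P(lg,mg)=0$, we have $M(l,m)_y=I(lg,mg)_y\cap f\tilde I(lg,mg)$.

The left ideal generated by the sets $z_{mg}M(0,m)$, $m\ge0$, is generated by those with $m\le N$, for some $N$. Take its component of degree $mg$ and translate by $-mg$, which fixes $P$. This gives
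$$M(-m,0)\subseteq\sum_{l=0}^NI((l-m)g,0)\,M(-m,l-m)\qquad(m\ge0).\tag{6}$$

Take $\eta$ as in (†) for the group $\mathbb Zg$. It is a proper generization of $y$, so there is no trap at $\eta$. For $0\le l\le N$, choose a path $\gamma_l$ from $0$ to $lg$ that is taut at $\eta$. A path fails to be taut for only finitely many prime divisors, so these paths are taut on a neighbourhood of $\eta$. By (†), there are arbitrarily large $m$ for which all the translates $\gamma_l-mg$ are taut at $y$.

For such $m$ we have $M(-m,l-m)_y=fI(-mg,(l-m)g)_y$ for $0\le l\le N$. Then (6) yields
$$I(-mg,0)_y\cap f\tilde I(-mg,0)\subseteq fI(-mg,0)_y.$$
Thus the nonunit $f$ acts injectively on the finite-length module $\tilde I(-mg,0)/I(-mg,0)_y$. This module is therefore zero, contradicting (5). ∎

## 5. An equivariant blow-up, and necessity

By Lemma 3.2 and Propositions 3.4 and 4.1, $A$ is balanced whenever it is acyclic or left noetherian. Assume in Sections 5 and 6 that $A$ is balanced.

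Let $\bar R$ be the normalization of $R$. Multiply the $a_i$ by a common factor so that the group $L_0=\bigoplus a_i\mathbb Ze_i$ fixes every prime divisor of $\bar R$ that has finite orbit and on which some $t_l$ vanishes.

The divisor of $\sigma_j^m(t_i)/t_i$ on $\operatorname{Spec}\bar R$ involves only translates of these divisors and staircases of type $\{i,j\}$. So it is fixed by $h_{ij}$. By (2), it is also fixed by $e_l$ for $l\ne i,j$. Hence the fractional ideals
$$\mathfrak j_{ij}(x)=\sigma_{-x}(t_i^{-1}J_{ij}\bar R)\ \supseteq\bar R$$
are unchanged when $x$ is translated by $h_{ij}$ or by $e_l$, $l\neq i,j$. Translation by $e_j$ multiplies them by elements of $K^\times$. Their classes modulo $K^\times$ are therefore $L_0$-periodic, and so finite in number.

Let $\mathcal Y$ be the normalized blow-up of the product of representatives of these classes. Since $G$ permutes the classes, $\mathcal Y$ is a model, and it is projective over $\mathcal X$. There are effective Cartier divisors $D_{ij}(x)$ with $\mathfrak j_{ij}(x)\mathcal O_{\mathcal Y}=\mathcal O(D_{ij}(x))$. For every valuation $\nu$ and every $l\in L_0$,
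$$\nu(D_{ij}(x))=w_{ij}^\nu(x),\qquad D_{ij}(x+h_{ij})=D_{ij}(x),\qquad D_{ij}(x+l)\sim D_{ij}(x).\tag{7}$$

**Proof of Theorem A(2).** If $R$ has no proper nonzero stable ideal, then $\mathcal X^\circ=\mathcal X$, and Propositions 4.1 and 3.4 apply. So let $A$ be aperiodic and left noetherian. Fix a valuation $\nu$, with centre $y\in\mathcal Y$.

We first show that every finite set $F\subset G$ has a translate on which all $w_{ij}$ vanish. Otherwise $Gy$ lies in the union of the $D_{ij}(x)$, $x\in F$. By (†) and translation, some $D_{ij}(0)$ contains a point $\eta$ with finite orbit. Then, for some $N>0$, the point $\eta$ lies on $D_{ij}(Nme_j)$ for all $m$. Thus no $\sigma_j^{-Nm}(t_i)$ generates the principal ideal $J_{ij}\mathcal O_{\mathcal Y,\eta}$. This contradicts aperiodicity.

Now suppose that $w_{i_si_{s+1}}(0)>0$ around a cycle with index set $S$. On the sublattice $\mathbb Z^S$, the weights
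$$w_i'=\sum_{j\in S\setminus\{i\}}w_{ij}\qquad(i\in S)$$
are periodic under $g=\sum_{i\in S}a_ie_i$, by (7). For $x\le x'$ in $\mathbb Z^S$, let $d'(x,x')$ be the least $w'$-weight of an increasing path. On this sublattice $w_i-w_i'$ depends only on $x_i$. Hence $d(x,x')=d'(x,x')+\chi(x')-\chi(x)$ for some function $\chi$.

By the first step, $d'(x,x+g)=0$ for some $x\in\mathbb Z^S$. By periodicity we may assume $0\le x\le m_0g$ for some $m_0$. Then $d'(0,mg)\le d'(0,x)+d'(x,m_0g)$ for all $m\ge m_0$.

Apply Lemma 2.1 to a subsequence on which $d'(0,mg)$ is constant. Using periodicity, we obtain $d'(0,mg)=0$ for some $m>0$. But every first step from $0$ in a direction $e_i$, $i\in S$, has positive $w'$-weight. This contradiction and (∗) show that $A$ is acyclic. ∎

## 6. Sufficiency

We need a version of the Eakin–Nagata theorem in which the operators vary with the degree.

**Lemma 6.1.** *Let $B$ be a commutative noetherian $\mathbb N^n$-graded algebra over a noetherian ring $R_1$, with each $B_m$ finite over $R_1$. Let $U_{s,m}\subseteq B_{e_s}$ be $R_1$-submodules, for $1\le s\le n$ and $m\in\mathbb N^n$. Suppose that for some $N$,*
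$$U_{s,m}B_{m'}=B_{m'+e_s}\quad\text{for all $s,m$ and all $m'$ with }m'_s\ge N.\tag{8}$$
*Call a graded $R_1$-submodule $M\subseteq B$ stable if $U_{s,m}M_m\subseteq M_{m+e_s}$ for all $s,m$. Then stable submodules satisfy ACC.*

*Proof.* Graded modules with such operators form an abelian category, so ACC passes to subobjects, quotients and extensions. By noetherian induction, assume that the lemma holds for every proper graded quotient ring of $B$ and every family satisfying (8).

If $a\ne0$ is a homogeneous zero divisor, the hypothesis applies to $B/aB$. With a shifted family, it also applies to $aB\cong B/\operatorname{ann}(a)$, and we are done. So assume that $B\neq0$ has no homogeneous zero divisors. If $B_{e_s}=0$, then (8) forces $B_m=0$ whenever $m_s>0$, and we discard the index $s$. Thus $B_{\mathbf N}\ne0$, where $\mathbf N=(N,\dots,N)$.

By (8), each principal graded ideal is finitely generated as a stable submodule. Zorn's lemma therefore gives a stable submodule $M$ that is maximal among those containing no nonzero graded ideal. Every larger stable submodule contains such an ideal, so $B/M$ has ACC.

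For $m\ge\mathbf N$, let $W_m\subseteq B_{m-\mathbf N}$ be the sum, over increasing paths from $\mathbf N$ to $m$, of the products of the $U_{s,m'}$ along the path. In particular $W_{\mathbf N}=R_1\cdot1$. The module $W=\bigoplus W_m$ carries the operators $U_{s,m}$. Let $b_1,\dots,b_p$ generate $B_{\mathbf N}$ over $R_1$, and consider
$$W\to(B/M)^p,\qquad a\mapsto(ab_1,\dots,ab_p).$$
If a homogeneous $a$ is in the kernel, then $aB_{\mathbf N}\subseteq M$. By (8), $M$ contains the ideal $aB_{\ge\mathbf N}$, so $a=0$. Hence $W$ has ACC.

By (8) again, $B_{\ge\mathbf N}=\sum_l Wb_l$ is a quotient of $W^p$. Finally, $B/B_{\ge\mathbf N}$ has ACC by the induction hypothesis. ∎

**Proposition 6.2.** *Let $\mathcal Y$ be any model, projective over $\mathcal X$, on which all the sheaves $\mathcal L(u,v)=I(u,v)\mathcal O_{\mathcal Y}$ are invertible. Suppose that $G$ is a finite union of translates of monoids $\Sigma=\mathbb Ng_1+\dots+\mathbb Ng_n$, with linearly independent generators, such that for all $v\in\Sigma$ and all $s$:*

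1. $\mathcal L(0,v+g_s)=\mathcal L(v,v+g_s)\,\mathcal L(0,v)$;
2. $\mathcal L(v,v+g_s)\cong\mathcal L(0,g_s)$.

*Then $A\otimes_kT$ is left noetherian for every commutative noetherian $k$-algebra $T$.*

*Proof.* Fix $\Sigma$. Put $\mathcal L_s=\mathcal L(0,g_s)$, and for $m\in\mathbb N^n$ put $v_m=\sum m_sg_s$ and $\mathcal L^m=\prod\mathcal L_s^{m_s}$. By the two hypotheses, we can rescale the $z_{v_m}$ so that $\mathcal L(0,v_m)=\mathcal L^m$ as subsheaves of $K$. Define
$$B=\bigoplus_{m\in\mathbb N^n}H^0(\mathcal Y,\mathcal L^m),\qquad U_{s,m}=I(v_m,v_m+g_s).$$
Then $I(0,v_m)\subseteq B_m$, and $U_{s,m}\subseteq B_{e_s}$ generates $\mathcal L_s$.

Since each $U_{s,0}$ generates $\mathcal L_s$, the finiteness theorem for proper morphisms [EGA, 3.3.1] shows that $B$ is a finite module over $R[U_{1,0},\dots,U_{n,0}]$. So $B$ is a finitely generated $R$-algebra, and (8) holds for $m=0$ with some $N$.

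For general $m$, the definition of $I$ gives $U_{s,m}=\zeta_s\sigma_{-v_m}(U_{s,0})$ for some $\zeta_s\in K^\times$. Hence $\zeta_s\sigma_{-v_m}(\mathcal L_s)=\mathcal L_s$. The maps $b\mapsto\big(\prod_s\zeta_s^{m'_s}\big)\sigma_{-v_m}(b)$ on the components $B_{m'}$ form a graded ring automorphism of $B$ taking $U_{s,0}$ to $U_{s,m}$. So (8) holds for all $m$ with the same $N$. It persists after tensoring with $T$, so Lemma 6.1 applies to $B\otimes T$ over $R\otimes T$.

Consider a translate $u+\Sigma$ and choose $0\ne a\in A_{-u}$. A graded left ideal $M$ of $A\otimes T$ gives a stable submodule
$$\bigoplus_m z_{v_m}^{-1}M_{u+v_m}\,a\ \subseteq\ B\otimes T,$$
which determines $M$ in the degrees $u+\Sigma$. Thus any ascending chain of graded left ideals stabilizes on each of the finitely many translates. ∎

**Proof of Theorem A(1).** Let $A$ be acyclic, and let $\mathcal Y$ be the model of Section 5. We check the hypotheses of Proposition 6.2.

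*Invertibility.* A trap at $y\in\mathcal Y$ would put $y$ on every $D_{i_si_{s+1}}(u)$. Any valuation centred at $y$ would then violate (∗). By Lemma 2.2, any two vertices $u,v$ are therefore joined by a path $\gamma$ that is taut at $y$. By normality, $[\gamma]$ generates $\mathcal L(u,v)$ at $y$. So $\mathcal L(u,v)$ is invertible, and $d^P=\delta^P$ for every prime divisor $P$ of $\mathcal Y$.

*Condition 1.* Only finitely many prime divisors with finite orbit have nonzero weights. Choose a finite-index subgroup $L\le L_0$ fixing them. For each height function $\phi$ of each prime divisor $P$, there is a rational linear form $\lambda$ such that
$$\phi(x+g)\ge\phi(x)\quad\text{whenever }x\in G,\ g\in L,\ \lambda(g)\ge0.\tag{9}$$
We choose $\lambda$ as follows.

- For $\phi_i$, take $\lambda(g)=g_i$.
- If $P$ has finite orbit, then $\phi(x+g)-\phi(x)$ is independent of $x$ and additive in $g\in L$. Take this form.
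- If $P$ has infinite orbit, then $\phi_{ij}$ is bounded by Lemma 3.1, and its increments are $h_{ij}$-periodic by (7). So it is $h_{ij}$-invariant. Take $\lambda(g)=g_i/a_i-g_j/a_j$.

Only finitely many forms occur. Cover $\mathbb R^n$ by finitely many rational simplicial cones on which none of them changes sign, and choose generators of the cones in $L$. Finitely many translates of the resulting monoids $\Sigma$ cover $G$. By (9), $\delta^P(0,v+g_s)=\delta^P(0,v)+\delta^P(v,v+g_s)$ for all $v\in\Sigma$ and all $P$. This is condition 1.

*Condition 2.* Fix $g\in L$. For $v\in L$, let $\gamma_v$ be the path from $v$ to $v+g$ that makes all its steps in direction $1$, then all its steps in direction $2$, and so on. Then
$$\mathcal L(v,v+g)=[\gamma_v]\,\mathcal O(E_v),\qquad E_v=\sum_P\tfrac12\big(w^P(\gamma_v)-\delta^P(v,v+g)\big)P.$$
Only the functions $\phi_{ij}$ with $g_ig_j>0$ contribute to $E_v$. Order each such pair so that $|g_i|/a_i\le|g_j|/a_j$.

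Along $\gamma_v$, the function $\phi_{ij}$ moves by some amount $\alpha\geq 0$ during the $i$-steps, and by some amount $\beta\geq 0$ in the opposite sense during the $j$-steps. Its contribution is $\min(\alpha,\beta)$. If $P$ has infinite orbit, this minimum is $\alpha$, by (9).

Let $F_v$ be the sum of the divisors $D_{ij}(x)$, over these ordered pairs and over the edges $\{x,x+e_i\}$ of $\gamma_v$. We have just shown that $E_v-F_v$ involves only divisors with finite orbit. Their coefficients are independent of $v\in L$. Also $F_v\sim F_0$ by (7). Hence $E_v\sim E_0$, which gives condition 2.

Proposition 6.2, applied to $A$ and to $A^{\mathrm{op}}$, completes the proof. ∎

## 7. Applications

**Proof of Theorem B.** A stable ideal of $R$ generates an ideal of $A$ with the same degree zero part. So simplicity gives $\mathcal X^\circ=\mathcal X$. By Proposition 3.4 and Theorem A(1), it suffices to rule out a trap at a point $y\in\mathcal X$.

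For $0\ne f\in R$, the equality $AfA=A$ gives, for every vertex $u$,
$$\sum_xI(x,u)\,\sigma_{-x}(f)\,I(u,x)=R.$$
So for the valuation $\nu_y$ there is an $x$ with $d(u,x)=0$ and $\nu_y(\sigma_{-x}f)=0$. Take $f$ to be the product of all $\sigma_{-x'}(t_i)$ with $x'$ in a large cube about $0$. It follows that every vertex is joined by paths of weight zero to all points of arbitrarily large cubes. Given a trap at $y$, (4) then shows that both $\Omega\cap Q$ and $\Omega\setminus Q$ contain arbitrarily large cubes.

By Lemma 3.1 there are constants $\rho_s>0$ and $c$ such that $x_{i_s}\le\rho_sx_{i_{s+1}}+c$ on $\Omega$. Chain these inequalities around the cycle.

- If $\prod\rho_s=1$, then $x_{i_1}-\rho_1x_{i_2}$ is bounded on $\Omega$.
- If $\prod\rho_s>1$, then the $x_{i_s}$ are bounded below on $\Omega$, and hence bounded on $\Omega\cap Q$.
- If $\prod\rho_s<1$, then the $x_{i_s}$ are bounded above on $\Omega$. At a point of $\Omega\setminus Q$ some $x_{i_s}$ exceeds $u_{i_s}$, which bounds all of them below.

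Each case contradicts the existence of the cubes. ∎

**Proof of Corollary C.** The element $\sigma_j^m(q_{ij})$ is a polynomial in $m$ whose leading coefficient is a nonzero scalar. So the translates of $q_{ij}$ under any $\sigma_j^N$ generate $R$. Hence $A$ is aperiodic, $J_{ij}=(t_i/q_{ij})$, and $\mathfrak a_\kappa=(q_{i_1i_2},\dots,q_{i_ri_1})\,\mathfrak b_\kappa$. Since $\mathfrak b_\kappa$ is principal, it is integral over $\mathfrak a_\kappa$ exactly when the first factor is $R$. Apply Theorem A. ∎

**Proof of Theorem D.** *Reduction to a finitely generated base.* The subalgebra $R'\subseteq R$ generated by all $\sigma_g(t_i)$ is finitely generated. Together with the $X_i,Y_i$, it generates the TGWA $A'$ over $R'$. The multiplication map $A'\otimes_kR\to A$ is surjective. The preimage of a graded left ideal is a left ideal, because graded left ideals are stable under right multiplication by $R$. So $A$ is noetherian if $A'$ is strongly noetherian.

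For the positive assertions we may therefore assume $R=R'$ and prove acyclicity. If $c_{ij}=0$, then $w_{ij}=w_{ji}=0$ for all valuations. For a forest it remains only to treat cycles of length two, say $(1,2)$ with $c_{21}=-1$.

Put $V=V_{21}$, which has basis $t_1,\sigma_2^{-1}t_1$, and put $\rho=\sigma_2^{-1}(t_1)/t_1$. Then
$$w_{12}(x)=\max\{0,-\Delta_2w_1(x)\}=\max\{0,-\nu(\sigma_{-x}\rho)\}.\tag{10}$$

*Part 1.* If also $c_{12}=-1$, then (1) gives $w_{21}=\max\{0,\Delta_2w_1\}$. So $w_{12}$ and $w_{21}$ are never both positive.

*Part 2, sufficiency.* The automorphism $\sigma_2$ acts on the projective line with function field $k(\rho)$. By the hypothesis on roots, the elements $\sigma_2^m(t_1)$ are pairwise nonproportional. So the pole $p$ of $\rho$ has infinite $\sigma_2$-orbit.

All but finitely many points of this line are images of prime divisors of $\bar R$. By equivariance, $p$ is the image of a prime divisor $P$. By (10), $P$ is a staircase of type $\{1,2\}$, so it is fixed by some $h=ae_1+be_2$ with $a,b>0$. The function $\rho$ is constant on the infinitely many other $\sigma_2$-translates of $P$, and $h$ fixes each of them. Thus $\sigma_h\rho-\rho$ vanishes on all of them, and $\sigma_h\rho=\rho$.

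Let $W=\sum_m\sigma_1^m(V)$, a finite-dimensional space. The condition $\dim(V\cdot\tau V)\le3$ on $\tau\in GL(W)$ is Zariski closed, and it holds for all powers of $\sigma_1^a$ because $\sigma_h\rho=\rho$. The eigenvalues of $\sigma_1$ on $W$ are roots of $p_{11}$, so they generate a torsion-free group. The Zariski closure of $\langle\sigma_1\rangle$ is therefore connected, and equals that of $\langle\sigma_1^a\rangle$. Hence the condition holds for $\sigma_1$, which means that $\sigma_1\rho$ is a Möbius function of $\rho$.

So $\mathbb Z^2$ acts on the projective line. The stabilizer $H$ of $p$ fixes the infinite orbit of $p$ pointwise, and therefore acts trivially. It has rank one and contains $h$.

Suppose $w_{12}(0)=c>0$ for some valuation. By (10), $w_{12}$ equals $c$ on $H$ and vanishes elsewhere in $\mathbb Z^2$. By (1),
$$\Delta_1w_{21}(me_1)=w_{12}(me_1)-w_{12}(me_1+e_2).$$
This equals $c$ at $m=0$, equals $-c$ for at most one positive $m$, and vanishes otherwise. So $w_{21}(me_1)$ is minimal at $m=0$, which gives $w_{21}(0)=0$. Thus $A$ is acyclic.

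*Part 2, necessity.* We use the multiquiver algebras of Hartwig and Serganova [HS]. Each edge from $j$ to $i$, with positive multiplicities $\alpha,\beta$, contributes a polynomial variable $u$. Here $\sigma_i(u)=u-\alpha$, $\sigma_j(u)=u+\beta$, and the other automorphisms fix $u$. The edge contributes the factor $u(u+1)\cdots(u+\alpha-1)$ to $t_i$ and the factor $(u-1)\cdots(u-\beta)$ to $t_j$.

These data are consistent with $\mu_{ij}=1$, and all roots of the $p_{ij}$ equal $1$. Each edge adds $\beta$ to $-c_{ij}$ and $\alpha$ to $-c_{ji}$. Different edges use different variables. By Corollary C, the algebra is not noetherian if the underlying multigraph has a cycle or two parallel edges. Every Cartan matrix violating the condition of part 2 arises from such a multigraph. ∎

The following example shows that a hypothesis is needed in Theorem A(2).

**Example 7.1.** Let $\omega\in k$ be a primitive cube root of unity. Take $R=k[h]$, $\sigma_1=\sigma_2:h\mapsto\omega h$, and $\mu_{ij}=1$. Put
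$$f_s=\omega^sh-1,\qquad t_1=f_0^2f_1,\qquad t_2=f_1f_2^2.$$
The data are consistent because $t_1t_2$ is invariant. We have $J_{12}=J_{21}=R$, while $f_1$ divides both $t_i$. So $A$ is not acyclic.

For the valuation at $f_0$, and for $x_1+x_2\equiv0,1,2\pmod3$ respectively, the weights are $w_1=2,1,0$ and $w_2=0,1,2$. Put
$$\alpha=\lceil(x_1-2x_2)/3\rceil,\qquad\beta=\lceil(2x_1-x_2)/3\rceil.$$
The weight of each edge is the sum of the absolute changes of $\alpha$ and $\beta$ along it. The fibres of $(\alpha,\beta)$ are translates of the connected set $\{(1,1),(2,1),(2,2)\}$, and the fibres over adjacent points of $\mathbb Z^2$ are joined by an edge. Hence
$$d(u,v)=|\alpha(u)-\alpha(v)|+|\beta(u)-\beta(v)|.$$
The metrics at $f_1$ and $f_2$ are translates of this one, and all other prime divisors have zero weights. Proposition 6.2 therefore applies, with $\mathcal Y=\mathcal X$ and the four monoids generated by $\pm(6,3)$ and $\pm(3,6)$. So $A$ is strongly noetherian.
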